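\documentclass[notitlepage]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Exact multiplicity for supercritical nonlocal equations]{Exact multiplicity and profile of solutions for nonlocal equations with supercritical nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

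\begin{abstract}
We classify, for small $\eps>0$, the positive solutions of
\[
(-\Delta)^su=u^p-\eps u^q\quad\text{in }\Om,\qquad u=0\quad\text{in }\Rn\setminus\Om,
\]
where $s\in(0,1)$, $N>2s$ and $q>p>\frac{N+2s}{N-2s}$. If $\Om$ is symmetric and convex in the coordinate directions, there are \emph{exactly two} solutions. No bound on the energy or on the Morse index is assumed. In any strictly star-shaped domain there is exactly one stable solution, and the rescaled energy of every other solution is at most a constant times its Morse index. Unstable solutions of bounded index split into finitely many copies of one profile, and those of index one blow up at a critical point of the Robin function. The profile solves $(-\Delta)^sU=U^p-U^q$ in $\Rn$, and we prove that it is unique and nondegenerate.
\end{abstract}

\maketitle

\section{\bf Introduction}

A count of all positive solutions of a semilinear elliptic problem usually rests on a priori bounds and on the classification of entire solutions. Both are hard to obtain above the Sobolev exponent. This paper deals with the problem
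\begin{equation}\label{P}
\left\{\begin{aligned}
(-\Delta)^su&=u^p-\eps u^q&&\text{in }\Om,\\
u&>0&&\text{in }\Om,\\
u&=0&&\text{in }\Rn\setminus\Om,
\end{aligned}\right.
\end{equation}
where $\Om$ is a smooth bounded domain and, throughout,
\[
s\in(0,1),\qquad N>2s,\qquad q>p>2^*-1,\qquad 2^*=\frac{2N}{N-2s}.
\]

We write $A_n$ for the operator $(-\Delta)^s$ on $\R^n$, with symbol $|\xi|^{2s}$, and $A=A_N$. Its kernel is $J(x)=c_{n,s}|x|^{-n-2s}$ and its quadratic form is
\[
[u]^2=\frac12\iint J(x-y)\big(u(x)-u(y)\big)^2dx\,dy .
\]
Let $D^{s,2}(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in this norm, and let $X_0(\Om)$ consist of the functions in $D^{s,2}(\Rn)$ which vanish outside $\Om$. The change of variables
\begin{equation}\label{scale}
v(x)=\eps^{\frac1{q-p}}u(x/R),\qquad R=\eps^{-\frac{p-1}{2s(q-p)}},
\end{equation}
turns \eqref{P} into
\begin{equation}\label{PR}
Av=f(v):=v^p-v^q,\quad v>0\quad\text{in }\Om_R:=R\Om,\qquad v=0\quad\text{in }\Rn\setminus\Om_R .
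\end{equation}
The limit problem as $\eps\to0$ is the zero mass equation
\begin{equation}\label{lim}
AU=U^p-U^q,\quad U>0\quad\text{in }\Rn,\qquad U\in D^{s,2}(\Rn)\cap L^{q+1}(\Rn).
\end{equation}

\begin{definition}
A solution of \eqref{P} is a weak solution in $X_0(\Om)\cap L^{q+1}(\Om)$. Its Morse index $m(u)=m(v)$ is the largest dimension of a subspace of $X_0(\Om_R)$ on which
\[
Q_v(\phi)=[\phi]^2-\int f'(v)\phi^2dx
\]
is negative definite. A solution is stable if $m(u)=0$. The same terms are used in $\Rn$.
\end{definition}

For $s=1$, Merle and Peletier \cite{MP1,MP2} described the blow-up of variational solutions of \eqref{P}. Uniqueness for \eqref{lim} was proved by ODE methods in \cite{KMPT}. For $s<1$, Bhakta and Mukherjee \cite{BM} obtained existence and decay for \eqref{lim}; see also \cite{BM2}. Bhakta, Mukherjee and Santra \cite{BMS} constructed variational solutions of \eqref{P} along a sequence $\eps_n\to0$, for $p\ge2^*-1$. For $p=2^*-1$ they found the blow-up rate. They also showed, for that exponent and $N>4s$, that in a symmetric domain two almost minimizing solutions with the same maximum coincide. The slightly subcritical problem in symmetric domains is treated in \cite{DIS}. These blow-up and uniqueness results rest on the explicit Sobolev extremal, which plays no role for $p>2^*-1$.

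The known uniqueness theorems for nonlocal equations do not apply to \eqref{lim}. Frank, Lenzmann and Silvestre \cite{FL,FLS} treat ground states of $Au+u=u^p$, and Li and Song \cite{LS} treat ground states for certain other convex nonlinearities. The oscillation theorem of \cite{FLS} requires a radially monotone potential, and $f'(U)$ need not be monotone. The theorems of Fall and Weth \cite{FW} and of Jiang, Zeng and Zhou \cite{JZZ} cover all positive solutions, but they require $N=1$ and an increasing quotient $f(u)/u$.

Let $G$ be the Green function of $A$ in $\Om$, let $H(x,y)=a_{N,s}|x-y|^{2s-N}-G(x,y)$ be its regular part, and let $\mathcal R(x)=H(x,x)$ be the Robin function. We denote by $d$ the distance to the boundary and by $\nu$ the outer normal. We call $\Om$ \emph{strictly star-shaped} if $x\cdot\nu>0$ on $\pa\Om$. The Pohozaev identity of Ros-Oton and Serra \cite{RS2} states that, for every solution of \eqref{PR} and every $y\in\Rn$,
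\begin{equation}\label{poho}
\Gamma(1+s)^2\int_{\pa\Om_R}\Big(\frac v{d^s}\Big)^2(x-y)\cdot\nu\,dS=\int_{\Om_R}\big(c_qv^{q+1}-c_pv^{p+1}\big)dx,
\end{equation}
where $c_\beta=N-2s-\frac{2N}{\beta+1}$. Thus $0<c_p<c_q$.

\medskip

We first identify the profile.

\begin{theorem}\label{T1}
Problem \eqref{lim} has exactly one solution $U$ up to translations. It is radial and decreasing, and $m(U)=1$. The kernel of $A-f'(U)$ in $D^{s,2}(\Rn)$ is spanned by $\pa_1U,\dots,\pa_NU$.
\end{theorem}

The next two theorems are the main results. In them, $v$ and $R$ are related to $u$ and $\eps$ by \eqref{scale}.

\begin{theorem}\label{T2}
Let $\Om$ be strictly star-shaped. There are $\eps_0,C>0$ such that the following hold for $\eps<\eps_0$.
\begin{itemize}
\item[(i)] Problem \eqref{P} has exactly one stable solution $\bar u_\eps$. As $\eps\to0$, $\eps^{1/(q-p)}\bar u_\eps\to1$ locally uniformly in $\Om$.
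\item[(ii)] Every other solution satisfies $[v]^2\le C\,m(u)$.
\item[(iii)] Let $\eps_n\to0$, and let $u_n\ne\bar u_{\eps_n}$ be solutions with $m(u_n)\le m$. Along a subsequence, there are $k\in\{1,\dots,m\}$ and points $x_n^1,\dots,x_n^k\in\Om$ such that $R_n|x_n^i-x_n^j|\to\infty$ for $i\neq j$ and
\[
\Big\|v_n-\sum_{j=1}^kU(\cdot-R_nx_n^j)\Big\|_\infty\to0,\qquad [v_n]^2\to k[U]^2 .
\]
In particular $\eps_n\|u_n\|_\infty^{q-p}\to U(0)^{q-p}$.
\item[(iv)] If $k=1$ and $x_n^1\to x_0$, then $x_0\in\Om$, $\na\mathcal R(x_0)=0$, and
\[
R_n^{N-2s}\eps_n^{\frac1{q-p}}\,\frac{u_n}{d^s}\to\Big(\int_{\Rn}f(U)\,dx\Big)\frac{G(\cdot,x_0)}{d^s}\quad\text{in }C_{loc}(\overline\Om\setminus\{x_0\}).
\]
\end{itemize}
\end{theorem}

\begin{remark}
The solutions of \cite[Theorem 1.1]{BMS} come from a minimization under one constraint and have bounded rescaled energy. Hence they have index one, and Theorem \ref{T2}(iv) describes their blow-up for every supercritical $p$.
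\end{remark}

For the exact count we use the class of domains considered in \cite{BMS}:

\smallskip
(A1) $\Om$ is invariant under each reflection $x_i\mapsto-x_i$;

(A2) every line parallel to a coordinate axis meets $\Om$ in an interval.
\smallskip

\noindent A smooth domain of this kind is strictly star-shaped. Indeed, on $\pa\Om$ we have $x_i\nu_i\ge0$, and $\nu_i=0$ wherever $x_i=0$.

\begin{theorem}\label{T3}
Let $\Om$ satisfy {\rm(A1)} and {\rm(A2)}. There is $\eps_0>0$ such that, for every $\eps\in(0,\eps_0)$, problem \eqref{P} has exactly two solutions. One is $\bar u_\eps$. The other is unstable, and its rescaling \eqref{scale} converges to $U$ uniformly in $\Rn$ as $\eps\to0$.
\end{theorem}

\begin{remark}
The number $\eps_0$ is obtained by compactness. We do not determine the number of solutions for larger $\eps$, even in a ball.
\end{remark}

Bounds in terms of the Morse index go back to Bahri and Lions \cite{BL} in the subcritical case. They are normally derived from the absence of stable entire solutions, but for supercritical powers such Liouville theorems are restricted to exponents below the Joseph--Lundgren threshold \cite{DDW}. We use \eqref{poho} instead to bound the energy by the measure of a superlevel set, and we blow up at a \emph{typical} point of that set. The limit inherits this bound on all scales. An inequality of Sternberg--Zumbrun type \cite{SZ} then shows that it is unstable, in every dimension. The use of sweeping and of degree theory to count solutions follows \cite{ClS,D1,D2}.

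For nondegeneracy, we write a radial test function as $\operatorname{div}(xU\eta)$ and regard $\eta$ as a function on $\R^{N+2}$. The second variation then obeys a maximum principle for $\eta'$, and it can be bounded below by a Sturm--Liouville form. A convexity inequality was used to pass from a nonlocal radial energy to a local one in \cite{CCH}, for Keller--Segel models. The comparison functions $U$ and $rU'$, and the monotonicity of $af'(a)/f(a)$, are classical in the ODE theory; see \cite{Mc}.

Section 2 proves nondegeneracy for \eqref{lim}. Section 3 contains the a priori bounds and the blow-up analysis. The three theorems are proved in Section 4. The Appendix collects basic properties of solutions of \eqref{lim}.

\medskip
{\bf Notations}: The positive constants $c,C$ may change at each occurrence and do not depend on $R$. Moreover:
\begin{itemize}
\item $r=|x|$, and a radial function is identified with its profile, in any dimension;
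\item $\hat\xi=\xi(x)-\xi(y)$ and $J=J(x-y)$ inside double integrals;
\item $F(a)=\int_0^af$.
\end{itemize}

\section{\bf Nondegeneracy for the limit problem}

In this section $U$ is any solution of \eqref{lim}. We put $V=f'(U)$, $L=A-V$ and $Q=Q_U$. By Lemma \ref{A1}, after a translation $U$ is smooth and radial, $0<U<1$, and
\begin{equation}\label{phi}
\varphi:=-U'/r\asymp(1+r)^{2s-N-2},\qquad A_{N+2}\varphi=V\varphi .
\end{equation}

\begin{proposition}\label{nondeg}
We have $m(U)=1$ and $\ker L=\operatorname{span}\{\pa_1U,\dots,\pa_NU\}$.
\end{proposition}

In this section only, integrals over $\R^n$ or $\R^n\times\R^n$ are divided by $|S^{n-1}|$. We use two known identities. The first is Bochner's relation (see \cite{DKK}): $A_n(Pg)=PA_{n+2\ell}\,g$ if $g$ is radial and $P$ is a homogeneous harmonic polynomial of degree $\ell$. Taking $P=x_i$ and then the divergence, we obtain
\begin{equation}\label{lift}
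A_N(Ng+rg')=(N+r\pa_r)A_{N+2}\,g .
\end{equation}
By a cut-off argument this holds for every smooth radial $g$ such that $g$ and $rg'$ are bounded. We call such functions \emph{admissible}. The second identity is the ground state representation (see \cite{FLSe})
\begin{equation}\label{gs}
[\xi g]^2-\int\xi^2g\,A_ng=\frac12\iint J\,g(x)g(y)\,\hat\xi^2 .
\end{equation}
Here $\xi$ is Lipschitz with compact support, $g$ is smooth near that support, and $(1+|x|)^{-n-2s}g\in L^1$. Take $g=\varphi$. By density and Fatou's lemma,
\begin{equation}\label{qpos}
\mathsf q(\phi):=[\phi]^2-\int_{\R^{N+2}}V\phi^2\ge0\qquad\text{for all }\phi\in D^{s,2}(\R^{N+2}),
\end{equation}
with equality only for multiples of $\varphi$.

Let $K=Uf'(U)/f(U)=(p-qU^{q-p})/(1-U^{q-p})$. As a function of $r>0$, it satisfies $K'>0$ and $K(\infty)=p$. Put $z=NU+rU'$. Since $L(rU')=2sf(U)$,
\[
h_0:=Lz=(N+2s-NK)f(U),\qquad h_1:=LU=(1-K)f(U).
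\]
We can write $h_0=U^p(c_2U^{q-p}-c_1)$ with $c_1,c_2>0$. Hence there is $r_0\ge0$ such that
\begin{equation}\label{r0}
h_0>0\ \text{ and }\ h_0'<0\ \text{ on }(0,r_0),\qquad h_0<0\ \text{ on }(r_0,\infty).
\end{equation}
Define $I(r)=\int_0^r|U'|\rho^Nd\rho$, $b=I(r_0)/N$, and
\begin{gather*}
\psi_0=r^NU,\qquad \psi_1=\int_0^rU\rho^{N-1}d\rho-b,\qquad t=\frac{\psi_1}{\psi_0},\\
\omega=\int_0^r(Uh_0-zh_1)\rho^{N-1}d\rho,\qquad S=\omega+\psi_0h_1-\psi_1h_0,\\
Y=N\int_0^rf(U)\rho^{N-1}d\rho-r^Nf(U).
\end{gather*}
Note that $\psi_0'=r^{N-1}z$ and $S'=\psi_0h_1'-\psi_1h_0'$.

\begin{lemma}\label{signs}
\begin{itemize}
\item[(i)] $\omega>0$ and $S>0$ on $(0,\infty)$.
\item[(ii)] There is $r_1\ge0$ such that $Y\le0$ on $[0,r_1]$ and $Y\ge0$ on $[r_1,\infty)$.
\item[(iii)] For small $\theta>0$, $S_\theta:=S+2s\theta Y>0$ on $(0,\infty)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The function $\Psi=\omega-\frac{2s}Nr^NUf(U)$ satisfies
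\[
N\Psi'=r^N|U'|f(U)\big(N+2s-(N-2s)K\big).
\]
We have $\Psi(0)=0$. Also $\Psi(\infty)=0$, because $U,z\in D^{s,2}$ and $L$ is symmetric. Since $K$ is strictly increasing, $\Psi>0$ on $(0,\infty)$, and so $\omega>0$. Moreover $Nh_1=h_0-2sf(U)$ and $\psi_0-N\psi_1=I(r_0)-I$. By \eqref{r0},
\[
S=\Psi+\tfrac1N\big(I(r_0)-I\big)h_0\ge\Psi>0 .
\]

(ii) We have $Y(0)=0$, $Y(\infty)>0$ and $Y'=r^N|U'|V$. The function $V$ has the sign of $K$, which is increasing.

(iii) If $r_1>0$, then $K(0)<0$. Hence $r_0>0$ and $S(0)=bh_0(0)>0$, so $\min_{[0,r_1]}S>0$.
\end{proof}

Let $\cT$ be the space of radial $C^{1,1}$ functions which have compact support and are constant near $0$. On $\R^{N+2}$ define
\[
\cB(g,\phi)=\int\na\phi\cdot(A_{N+2}-V)\na g,\qquad
\cD(\eta_1,\eta_2)=\cB(U\eta_1,U\eta_2)-\cB(U,U\eta_1\eta_2).
\]
Here $\phi\in C^{1,1}_c$, and $g$ is admissible or belongs to $C_c^{1,1}$. In the latter case the integral is meant in the sense of quadratic forms. Thus $\cD(\eta_1,\eta_2)$ is defined when $\eta_2\in\cT$ and $\eta_1\in\cT+\{g/U:g\text{ admissible}\}$.

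Let $g$ be admissible, $w=Ng+rg'$, and let $\phi$ be radial. By \eqref{lift} and an integration by parts,
\[
\int_0^\infty(r^N\phi)'\,Lw\,dr=\cB(g,\phi)+N\int_0^\infty V'g\phi\,r^Ndr .
\]
Subtracting the same identity for $g=U$, with a suitable $\phi$, removes the term in $V'$. This gives two formulas. For $\eta\in C_c^\infty(0,\infty)$,
\begin{equation}\label{QD}
Q\big(r^{1-N}(\psi_0\eta)'\big)=\cD(\eta,\eta)-\int_0^\infty\psi_0h_0'\eta^2dr .
\end{equation}
For $\Lambda\in\cT$,
\begin{equation}\label{Sw}
\cD(g/U,\Lambda)=\int_0^\infty\Lambda'\,S[w]\,dr,\qquad S[w](r):=\int_0^r\big(\psi_0(Lw)'-\rho^Ng\,h_0'\big)d\rho .
\end{equation}

We also have $\lambda^{1+s}=c\int_0^\infty(e^{-\tau\lambda}-1+\tau\lambda)\tau^{-2-s}d\tau$ with $c>0$. Apply this to $-\Delta$ on $\R^{N+2}$, whose heat kernel is $p_\tau$. Since
$\widehat{U\eta_1}\,\widehat{U\eta_2}-\hat U\,\widehat{U\eta_1\eta_2}=U(x)U(y)\hat\eta_1\hat\eta_2$, we find
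\begin{equation}\label{heat}
\begin{split}
\cD(\eta_1,\eta_2)={}&c\int_0^\infty\Big(\tau\int U^2\eta_1'\eta_2'-\frac12\iint p_\tau(x-y)U(x)U(y)\hat\eta_1\hat\eta_2\Big)\frac{d\tau}{\tau^{2+s}}\\
&-\int VU^2\eta_1'\eta_2' .
\end{split}
\end{equation}

\begin{lemma}\label{mono}
If $\eta\in\cT$ is monotone, then $\cD(\eta,\eta)\ge0$.
\end{lemma}

\begin{proof}
Taking $g=U$ in \eqref{lift} and integrating, we get
\[
A_{N+2}U=f(U)+2s\,r^{-N}\int_0^rf(U)\rho^{N-1}d\rho .
\]
Hence $(A_{N+2}U)'-VU'=-2s\,r^{-N-1}Y$. Put $d\mu=2sY|U'|\,dr$. For a radial Lipschitz function $\xi$ with compact support, \eqref{gs} and \eqref{qpos} give
\begin{equation}\label{Gmu}
0\le\sum_i\mathsf q(\xi\pa_iU)=\cG(\xi)+\int\xi^2d\mu,\qquad
\cG(\xi):=\frac12\iint J\,\varphi(x)\varphi(y)\,(x\cdot y)\,\hat\xi^2 .
\end{equation}
Pairing $y$ with $-y$ shows that the average of $J(x-y)\,x\cdot y$ over each sphere $|y|=\rho$ is nonnegative. Hence $\cG$ does not increase when $\xi$ is composed with a contraction.

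We may assume that $\eta$ is nonincreasing, so that $\eta\ge0$. Let $\zeta=U\eta'/U'\ge0$. Then $\na(U\eta)=(\eta+\zeta)\na U$ and $\na(U\eta^2)=(\eta^2+2\eta\zeta)\na U$. Therefore
\[
\cD(\eta,\eta)=\cG(\eta+\zeta)+\int\zeta^2d\mu .
\]
Take $\xi=(\eta+\zeta-\eta(r_1))_+$, so that $\cG(\xi)\le\cG(\eta+\zeta)$. On $[0,r_1]$ we have $\xi\ge\zeta$ and $\mu\le0$. On $[r_1,\infty)$ we have $\xi\le\zeta$ and $\mu\ge0$. Thus $\int\xi^2d\mu\le\int\zeta^2d\mu$, and \eqref{Gmu} finishes the proof.
\end{proof}

\begin{lemma}\label{local}
For small $\theta>0$, the function $t_\theta=t+\theta/U$ satisfies $t_\theta'>0$ on $(0,\infty)$, and
\[
\cD(\eta,\eta)\ge\int_0^\infty\frac{S_\theta}{t_\theta'}\,\eta'^2dr\qquad\text{for all }\eta\in C_c^\infty(0,\infty).
\]
\end{lemma}

\begin{proof}
{\bf Step 1}: \emph{$t_\theta'>0$ near $0$ and near $\infty$.}
Near $0$ this is clear if $b>0$. If $b=0$, it follows from
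\[
t=\frac1N+\frac{\varphi(0)}{N(N+2)U(0)}\,r^2+O(r^4).
\]
At infinity, $g=r^{-N}\psi_1$ satisfies $g\to0$ and $rg'=U-Ng\to0$, while $r|U'|\ge cU$ by \eqref{phi}. Hence $U^2t_\theta'=g'U+(g+\theta)|U'|>0$ for large $r$.

\smallskip
{\bf Step 2}: Fix any $\rho_0>0$ with $t_\theta'>0$ on $(0,\rho_0]$. \emph{There is $\tilde t$ such that $U\tilde t$ is admissible, $\tilde t=t_\theta$ on $[\rho_0,\infty)$, $\tilde t\le t_\theta(\rho_0)$ on $[0,\rho_0]$, and}
\begin{equation}\label{super}
\cD(\tilde t,\Lambda)\ge\int_0^\infty S_\theta\Lambda'dr
\end{equation}
\emph{for every nondecreasing $\Lambda\in\cT$ which is constant on $[0,\rho_0]$.}

Let $\rho_1<\rho_0$, and let $\chi\in C_c^\infty(B_{\rho_1})$ be radial and nonincreasing, with $\int_0^\infty\chi r^{N-1}dr=1$. Set
\[
w=U-b\chi+\theta N,\qquad g=r^{-N}\int_0^rw\rho^{N-1}d\rho,\qquad\tilde t=g/U .
\]
Then $\tilde t=t_\theta$ for $r\ge\rho_1$, and for all $r$ if $b=0$. If $b>0$, then $g\le C-b\rho_1^{-N}$ on $[0,\rho_1]$. So $\tilde t\le t_\theta(\rho_0)$ on $[0,\rho_0]$ once $\rho_1$ is small.

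Differentiation gives $S[U]=S-bh_0$ and $S[N]=2sY$. For $r>\rho_1$, integrating by parts and using $\int\chi Az=\int zA\chi$, we get
\[
S[\chi]=\psi_0A\chi-h_0+\int_r^\infty\psi_0'A\chi\,d\rho=-h_0-\int_r^\infty\psi_0(A\chi)'d\rho\le-h_0 .
\]
The last step holds because $A\chi=-J*\chi$ is increasing outside $B_{\rho_1}$. Thus $S[w]\ge S_\theta$ on $[\rho_0,\infty)$, and \eqref{super} follows from \eqref{Sw}.

\smallskip
{\bf Step 3}: \emph{$t_\theta'>0$ everywhere.}
By Step 1, the function $\Lambda(r)=-\int_r^\infty\max\{-t_\theta',0\}\,d\rho$ is allowed in \eqref{super}. The sum $T=\tilde t+\Lambda$ satisfies $T'\Lambda'=0$ and $\hat T\hat\Lambda\ge0$. So $\cD(T,\Lambda)\le0$ by \eqref{heat}. With Lemma \ref{mono},
\[
0\le\cD(\Lambda,\Lambda)=\cD(T,\Lambda)-\cD(\tilde t,\Lambda)\le-\int_0^\infty S_\theta\Lambda'dr .
\]
By Lemma \ref{signs}(iii), $\Lambda'=0$, that is, $t_\theta'\ge0$. This also holds for $\theta/2$, so $t_\theta'\ge\frac\theta2|U'|/U^2>0$.

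\smallskip
{\bf Step 4}: Given $\eta$, take $\rho_0$ so small that $\eta=0$ on $[0,\rho_0]$. Put $\Lambda(r)=-\int_r^\infty\eta'^2/t_\theta'\,d\rho$. Then $\eta'^2=\tilde t'\Lambda'$. By the Cauchy--Schwarz inequality and Step 2,
\[
\hat\eta^2\le\big(\tilde t(x)-\tilde t(y)\big)\hat\Lambda .
\]
Hence $\cD(\eta,\eta)\ge\cD(\tilde t,\Lambda)$ by \eqref{heat}, and we conclude with \eqref{super}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{nondeg}]
{\bf Step 1}: \emph{Radial functions.}
On $(r_0,\infty)$ let
\[
\kappa=-\frac{h_1}{h_0}=\frac{K-1}{N+2s-NK},\qquad\sigma=t+\kappa .
\]
We have $\kappa'>0$, and $t'\ge0$ by Lemma \ref{local}. So $\sigma$ has at most one zero, which is simple. Call it $r_*$; if there is none, choose any $r_*>r_0$. If $r_0>0$, then $1/\sigma$ is smooth up to $r_0$ and vanishes there. From $S=\omega-\psi_0h_0\sigma$ and $S'=-\psi_0(h_0\kappa'+h_0'\sigma)$ we obtain
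\begin{equation}\label{ric}
\Big(\frac S\sigma\Big)'=-\psi_0h_0'-\frac{St'}{\sigma^2}-\frac{\omega\kappa'}{\sigma^2}.
\end{equation}

Let $\eta\in C_c^\infty(0,\infty)$ with $\eta(r_*)=0$. In Lemma \ref{local}, drop the integral over $(0,r_0)$, use $\eta'^2/t_\theta'\ge2\eta\eta'/\sigma-t_\theta'\eta^2/\sigma^2$, and let $\theta\to0$. By \eqref{ric},
\[
\cD(\eta,\eta)\ge\int_{r_0}^\infty\Big(\frac S\sigma(\eta^2)'-\frac{St'}{\sigma^2}\eta^2\Big)dr=\int_{r_0}^\infty\Big(\psi_0h_0'+\frac{\omega\kappa'}{\sigma^2}\Big)\eta^2dr .
\]
No boundary terms arise, since $S\eta^2/\sigma$ vanishes at $r_0$ and at $r_*$. By \eqref{QD} and \eqref{r0},
\begin{equation}\label{final}
Q(w)\ge\int_0^{r_0}\psi_0|h_0'|\eta^2dr+\int_{r_0}^\infty\frac{\omega\kappa'}{\sigma^2}\eta^2dr,\qquad \eta=\frac1{\psi_0}\int_0^rw\rho^{N-1}d\rho .
\end{equation}

This holds for all radial $w\in C_c^\infty(\Rn\setminus\{0\})$ with $\int_{\Rn}w=\int_{B_{r_*}}w=0$. Since $N>2s$, points have zero capacity. Also $w\mapsto\int w$ is unbounded on $D^{s,2}$. Hence these functions are dense in the hyperplane $\{\int_{B_{r_*}}w=0\}$ of $D^{s,2}_{rad}$, and \eqref{final} extends to it by Fatou's lemma. The weights in \eqref{final} are positive, so $Q(w)>0$ for all $w\ne0$ in this hyperplane.

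It follows that $Q$ is not nonpositive on any two-dimensional space of radial functions. On the other hand $Q(rU')=-2sN\int F(U)<0$. So the radial index is one and the radial kernel is trivial.

\smallskip
{\bf Step 2}: \emph{Nonradial functions.}
The form $Q$ splits along spherical harmonics. Consider a component $Pg$, where $P$ is harmonic of degree $\ell\ge1$ and $g$ is radial. Let $\tilde P\neq0$ be a homogeneous harmonic polynomial of degree $\ell-1$ on $\R^{N+2}$. By Bochner's relation, $Q(Pg)$ is a positive multiple of $\mathsf q(\tilde Pg)$. By \eqref{qpos} it is nonnegative. For $g\ne0$ it vanishes exactly when $\ell=1$ and $g\in\R\varphi$, and this case gives the derivatives of $U$.
\end{proof}

\section{\bf Asymptotic behavior}

In this section $\Om$ is strictly star-shaped and $R$ is large. Thus $x\cdot\nu\ge cR$ on $\pa\Om_R$.

Let $v$ solve \eqref{PR}. Testing with $(v-1)_+$ and using the strong maximum principle gives $v<1$. We use the standard interior and boundary estimates \cite{RS1}, \cite[Chapter 2]{FR}. They give $\|v\|_{C^s(\Rn)}\le C$ and a uniform $C^{1,\alpha}$ bound in $\{d>1\}$. Moreover $v$ is smooth in $\Om_R$, $|\na v|\le Cd^{s-1}$ near the boundary, and $v/d^s\in C(\overline{\Om_R})$. In particular, if $d(y_n)\to\infty$, a subsequence of the translates $v_n(y_n+\cdot)$ converges in $C^1_{loc}$ to an entire solution.

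We redefine $f$ outside $[0,1]$ as a $C^1$ function with $f$ and $f'$ bounded, $f=0$ on $(-\infty,0]$ and $f<0$ on $(1,\infty)$. Then the solutions of \eqref{PR} are exactly the nonzero critical points in $X_0(\Om_R)$ of
\[
E(v)=\tfrac12[v]^2-\int F(v)\,dx .
\]

\begin{lemma}\label{hopf}
Let $w\ge0$ be a solution of \eqref{PR} or a difference of two solutions. For every $D>0$ there is $c_D>0$ such that
\[
\frac w{d^s}(\xi)\ge c_D\int_{B_D(\xi)}w\,dx\qquad\text{for all }\xi\in\pa\Om_R .
\]
\end{lemma}

\begin{proof}
We may assume $D\ge4$. With $M=\|f'\|_\infty$ we have $(A+M)w\ge0$ in $\Om_R$. Let $B\subset\Om_R\cap B_D(\xi)$ be a unit ball with centre $y$. Then
\[
(A+M)(w\one_B)\ge J*(w\one_{B^c})\ge c\int_{B_D(\xi)\setminus B}w\qquad\text{in }B .
\]
The function $(1-|x-y|^2)_+^s$ has constant fractional Laplacian in $B$. By comparison,
\[
w(x)\ge c\,(1-|x-y|^2)^s\int_{B_D(\xi)\setminus B}w\qquad\text{in }B .
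\]
Apply this to the ball $B^1$ with centre $\xi-\nu$ and to the ball $B^2$ with centre $\xi-3\nu$. The first choice gives $(w/d^s)(\xi)\ge c\int_{B_D(\xi)\setminus B^1}w$. The second gives $\int_{B^2}w\ge c\int_{B^1}w$. The lemma follows.
\end{proof}

\begin{proposition}\label{large}
There is $\delta\in(0,1)$ such that, for large $R$, exactly one solution $\bar v_R$ of \eqref{PR} has maximum greater than $1-\delta$. It minimizes $E$. As $R\to\infty$, we have $E(\bar v_R)\to-\infty$ and $\bar v_R(Rx)\to1$ locally uniformly in $\Om$.
\end{proposition}

\begin{proof}
{\bf Step 1}: The functional $E$ attains its minimum. Dilating fixed test functions shows that $\min E/|\Om_R|\to-F(1)$. So for large $R$ the minimizers are solutions, and their maxima tend to $1$.

\smallskip
{\bf Step 2}: Fix $a_1<1$ with $f'<0$ on $[a_1,1]$. By Step 1 for a ball, there are $\rho$ and a solution $\underline v$ in $B_\rho$ with $a_1<\max\underline v<1$.

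Suppose that solutions $v_n$ satisfy $v_n(y_n)\to1$. Any locally uniform limit of $v_n(y_n+\cdot)$ solves the equation near $0$ and has its maximum $1$ at $0$. Since $f(1)=0$, this limit is identically $1$. Hence there is $\delta$ such that $v(y)>1-\delta$ implies $v>\max\underline v$ in $B_{\rho+1}(y)$.

Let $\max v>1-\delta$. The set $\{y\in\Om_R:d(y)>\rho\}$ is connected for large $R$. Its subset on which $v\ge\underline v(\cdot-y)$ is nonempty and closed, and it is open by the strong maximum principle. Therefore
\begin{equation}\label{sweep}
v\ge a_1\quad\text{in }\{d>2\rho\},\qquad v/d^s\ge c\quad\text{on }\pa\Om_R,
\end{equation}
where the second bound comes from Lemma \ref{hopf}. Since $a_1$ may be taken arbitrarily close to $1$, minimizers satisfy $v(Rx)\to1$ locally uniformly.

\smallskip
{\bf Step 3}: Let $\max v>1-\delta$. Monotone iteration from the supersolution $1$ yields a maximal solution $\bar v$. Put $w=\bar v-v\ge0$. By \eqref{sweep}, $(A+c)w\le Cw\one_{\{d\le2\rho\}}$ in $\Om_R$. Comparing with the resolvent of $A$ on $\Rn$ and then using Lemma \ref{hopf}, we get
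\[
\int w\le C\int_{\{d\le2\rho\}}w\le C\int_{\pa\Om_R}\frac w{d^s}\,dS .
\]
Now subtract the identities \eqref{poho} for $\bar v$ and $v$, with $y=0$. By \eqref{sweep},
\[
cR\int_{\pa\Om_R}\frac w{d^s}\,dS\le C\int w .
\]
For large $R$ the two inequalities force $w=0$.
\end{proof}

We call a solution \emph{small} if $v\le1-\delta$. For large $R$, every solution other than $\bar v_R$ is small. Define $a\in(0,1)$ by $c_qa^{q-p}=c_p/2$, and let $\Sigma=\{v\ge a\}$.

\begin{lemma}\label{sigma}
Every solution of \eqref{PR} satisfies
\begin{equation}\label{energy}
[v]^2+\int_{\{d>1\}}|\na v|^2dx+R\int_{\pa\Om_R}\Big(\frac v{d^s}\Big)^2dS\le C|\Sigma| .
\end{equation}
In particular $|\Sigma|>0$. Moreover, for all $j\ge1$ and $a'>0$,
\begin{equation}\label{layer}
\big|\{v\ge a'\}\cap\{d\le j\}\big|\le C_{j,a'}\,|\Sigma|/R .
\end{equation}
\end{lemma}

\begin{proof}
We have $c_qv^{q+1}-c_pv^{p+1}\le c_q\one_\Sigma-\frac12c_pv^{p+1}$. So \eqref{poho} bounds both $\int v^{p+1}$ and the boundary term in \eqref{energy} by $C|\Sigma|$. Also $[v]^2\le\int v^{p+1}$.

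Let $d(x)>1$. The function $h=v-v(x)$ solves $Ah=f(v(x)+h)$ in $B_1(x)$, and $|f(v(x)+h)|\le f(v(x))+C|h|$. Since $f$ is Lipschitz, local boundedness and the interior Schauder estimates give
\[
|\na v(x)|\le Cf(v(x))+C\int\frac{|v(y)-v(x)|}{(1+|x-y|)^{N+2s}}\,dy .
\]
Squaring and integrating, we get $\int_{\{d>1\}}|\na v|^2\le C\int v^{p+1}+C[v]^2$. This proves \eqref{energy}.

Finally, let $v(x)\ge a'$ and $d(x)\le j$. By the uniform H\"older bound, $\int_{B_1(x)}v\ge c$. By Lemma \ref{hopf}, $v/d^s\ge c$ on $\pa\Om_R\cap B_{j+1}(x)$, a set of surface measure at least $c$. Here $c$ depends on $j$ and $a'$. Summing over a maximal $1$-separated family of such points and using \eqref{energy}, we obtain \eqref{layer}.
\end{proof}

\begin{lemma}\label{liouville}
There is no stable solution of $Av=f(v)$ in $\Rn$ such that $0\le v\le1-\delta$, $v(0)\ge a$ and, for some $C$,
\begin{equation}\label{typ}
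\int_{B_\rho}|\na v|^2dx\le C\,M(\rho)\quad\text{for all }\rho>0,\qquad M(\rho):=|\Sigma\cap B_\rho| .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $v$ is such a solution. It is positive and hence smooth. Set
\[
\Theta(x,y)=|\na v(x)||\na v(y)|-\na v(x)\cdot\na v(y)\ge0 .
\]

{\bf Claim}: There are $\ell\geq1$ and $c>0$ such that $\iint_{B_\ell(x_0)\times B_\ell(x_0)}J\Theta\ge c$ for all $x_0\in\Sigma$.

Otherwise a sequence of translates of $v$ converges in $C^1_{loc}$ to a solution $v_\infty\le1-\delta$ with $v_\infty(0)\ge a$ and $\Theta\equiv0$. Then $v_\infty$ is a nondecreasing function of $x\cdot e$ for some unit vector $e$. Its limit as $x\cdot e\to+\infty$ is a zero of $f$ in $[a,1-\delta]$, which is impossible. This proves the claim.

Let $\rho\ge\ell$. Fix $\chi_0\in C_c^\infty(B_3)$ with $\chi_0\ge0$ and $\chi_0=1$ on $B_2$, and put $\chi=\chi_0(\cdot/\rho)$. Stability gives
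\[
0\le Q_v(\chi|\na v|)=\sum_iQ_v(\chi\pa_iv)-\iint J\,\chi(x)\chi(y)\,\Theta .
\]
Since $A\pa_iv=f'(v)\pa_iv$, identity \eqref{gs} yields
\[
\sum_iQ_v(\chi\pa_iv)=\frac12\iint J\,\na v(x)\cdot\na v(y)\,\hat\chi^2\le C\rho^{-2s}\int\frac{|\na v|^2}{(1+|x|/\rho)^{N+2s}}\,dx .
\]
Integrate the claim over $x_0\in\Sigma\cap B_\rho$ and use \eqref{typ}. This gives
\[
M(\rho)\le C\rho^{-2s}\sum_{i\ge0}2^{-i(N+2s)}M(2^i\rho),\qquad\rho\ge\ell .
\]
Thus a bound $M(\rho)=O(\rho^\gamma)$ with $\gamma\le N$ improves to $M(\rho)=O(\rho^{\gamma-2s})$. Starting from $\gamma=N$, we find $M(\rho)\to0$ as $\rho\to\infty$, so $M\equiv0$. By \eqref{typ}, $v$ is a constant in $[a,1-\delta]$. This is impossible.
\end{proof}

For $j\in\mathbb N$, let $\Sigma_j$ be the set of $x\in\Sigma$ such that $d(x)>j$ and
\[
Q_v(\phi)<-\tfrac1j\|\phi\|_2^2\quad\text{for some }\phi\in C_c^\infty(B_j(x)).
\]

\begin{proposition}\label{bound}
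There is $j$ such that, for large $R$, every small solution satisfies $|\Sigma|\le4|\Sigma_j|$. Furthermore, for these solutions:
\begin{itemize}
\item[(i)] $m(v)\ge1$ and $[v]^2\le C\,m(v)$;
\item[(ii)] if $\Om$ satisfies {\rm(A1)} and {\rm(A2)}, then $[v]^2\le C$.
\end{itemize}
\end{proposition}

\begin{proof}
Consider the measures $\mu_1=|\na v|^2\one_{\{d>1\}}dx$ and $\mu_2=\one_\Sigma dx$. By \eqref{energy}, $\mu_1(\Rn)\le C\mu_2(\Rn)$. By the Besicovitch covering theorem, there is a constant $C_0$, independent of $v$, such that
\begin{equation}\label{besi}
\mu_1(B_\rho(x))\le C_0\,\mu_2(B_\rho(x))\quad\text{for all }\rho>0
\end{equation}
holds for all $x\in\Sigma$ outside a set of measure at most $|\Sigma|/4$.

Suppose that the first assertion fails. Then for each $j$ there are small solutions with $|\Sigma_j|<|\Sigma|/4$ and with $R$ arbitrarily large. By \eqref{layer} we can choose one, $v_j$, for which also $|\Sigma\cap\{d\le j\}|<|\Sigma|/4$. So there is $x_j\in\Sigma\setminus\Sigma_j$ which satisfies $d(x_j)>j$ and \eqref{besi}. A subsequence of $v_j(x_j+\cdot)$ converges in $C^1_{loc}$ to an entire solution $v\le1-\delta$ with $v(0)\ge a$. It is stable because $x_j\notin\Sigma_j$. It satisfies \eqref{typ}, because
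\[
\limsup_j|\{v_j\ge a\}\cap B_\rho(x_j)|\le|\{v\ge a\}\cap B_\rho| .
\]
This contradicts Lemma \ref{liouville}. We now fix $j$.

\smallskip
(i) Let $\ell>4j$, and let $x_1,\dots,x_k$ be a maximal $\ell$-separated subset of $\Sigma_j$. Let $\phi_1,\dots,\phi_k$ be corresponding test functions with $\|\phi_i\|_2=1$. For $i\ne l$,
\[
|Q_v(\phi_i,\phi_l)|\le C|x_i-x_l|^{-N-2s},\qquad\text{so}\qquad\sum_{l\ne i}|Q_v(\phi_i,\phi_l)|\le C\ell^{-N-2s}.
\]
Fix $\ell$ so that the last bound is less than $1/j$. Then $Q_v$ is negative definite on the span of the $\phi_i$. Hence $0<|\Sigma|\le4k|B_\ell|\le C\,m(v)$, and \eqref{energy} gives (i).

\smallskip
(ii) By \cite[Corollary 1.2]{JW}, $v$ is even in $x_i$ and nonincreasing in $|x_i|$, for each $i$. Let $\bar y$ be the reflection of $y$ in $\{x_i=0\}$. The function $g=-\pa_iv$ is integrable and odd, and $Ag=f'(v)g$ in $\Om_R$. It is positive in $\Om_R\cap\{x_i>0\}$. Indeed $g\ge0$ in $\{x_i>0\}$, and at a zero in $\Om_R\cap\{x_i>0\}$ we would have $Ag<0$.

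We use an identity from \cite{FW}. Let $\phi\in C_c^\infty(\Om_R\cap\{x_i>0\})$ and $\bar\phi(y)=\phi(\bar y)$. Applying \eqref{gs} to the even function $\xi=(\phi-\bar\phi)/g$ gives
\[
Q_v(\phi-\bar\phi)=\iint_{\{x_i,y_i>0\}}\big(J(x-y)-J(x-\bar y)\big)g(x)g(y)\,\hat\xi^2\ge0 .
\]
Hence $Q_v(\phi)\ge-\iint J(x-\bar y)\phi(x)\phi(y)$. Given any centre $x$, we use this in the direction of its largest coordinate. We obtain
\begin{equation}\label{far}
Q_v(\phi)\ge-C\rho^N|x|^{-N-2s}\|\phi\|_2^2\quad\text{if }\phi\in C_c^\infty(B_\rho(x)\cap\Om_R),\ |x|>2\sqrt N\rho .
\end{equation}
So $\Sigma_j$ lies in a fixed ball. Therefore $|\Sigma|\le C$, and \eqref{energy} gives (ii).
\end{proof}

\begin{proposition}\label{split}
Let $R_n\to\infty$, and let $v_n$ be solutions of \eqref{PR} with $[v_n]$ bounded. Along a subsequence, there are $k\ge1$, radial solutions $U^1,\dots,U^k$ of \eqref{lim} and points $y_n^j$ such that $d(y_n^j)\to\infty$, $|y_n^i-y_n^j|\to\infty$ for $i\ne j$, and
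\begin{equation}\label{dec}
v_n-\sum_jU^j(\cdot-y_n^j)\to0\quad\text{in }L^\beta(\Rn)\quad\text{for }2^*<\beta\le\infty .
\end{equation}
Moreover $[v_n]^2\to\sum_j[U^j]^2$, and $k\le m(v_n)$ for large $n$.
\end{proposition}

\begin{proof}
By the Sobolev inequality, $\|v_n\|_{2^*}$ and $|\Sigma|$ are bounded. By \eqref{layer} and the uniform H\"older bound, $\sup_{\{d\le j\}}v_n\to0$ for each $j$. So if $v_n(y_n)\ge c>0$, then $d(y_n)\to\infty$, and a subsequence of $v_n(y_n+\cdot)$ converges to a solution of \eqref{lim}. Such points exist because $\Sigma\ne\emptyset$. We shift $y_n$ by a fixed vector so that the limit is radial.

Suppose that some profiles have been found and \eqref{dec} fails for $\beta=\infty$. Then $v_n\ge c$ at points whose distance from all the $y_n^j$ tends to infinity, and these yield a further profile. Every solution of \eqref{lim} satisfies $c\|U\|_{2^*}^2\le[U]^2\le\|U\|_{2^*}^{2^*}$, so $\|U\|_{2^*}\ge c$. The process therefore stops after finitely many steps. Interpolation gives \eqref{dec} for all $\beta>2^*$.

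The convergence of $[v_n]^2=\int v_nf(v_n)$ follows because $p+1>2^*$. Each $U^j$ has a negative direction in $C_c^\infty$, by Proposition \ref{nondeg}. The interactions between the translates of these directions tend to zero, so $k\le m(v_n)$ for large $n$.
\end{proof}

\begin{proposition}\label{place}
In Proposition \ref{split}, assume that $k=1$ and $x_n:=y_n^1/R_n\to x_0$. Then the conclusions of Theorem \ref{T2}(iv) hold, with $U=U^1$.
\end{proposition}

\begin{proof}
{\bf Step 1}: \emph{Decay.}
Let $\tilde v_n=v_n(y_n^1+\cdot)$ and $\Phi(x)=|x|^{2s-N}$. Since $G\le C\Phi$, we have $\tilde v_n\le C\Phi*\tilde v_n^p$. Because $(p-1)\frac N{2s}>2^*$, \eqref{dec} shows that $\tilde v_n^{p-1}$ converges in $L^\beta$ for all $\beta$ close to $\frac N{2s}$. So, given $\theta>0$, there is $\rho$ such that
\[
\sup_x\int_{|y|>\rho}\Phi(x-y)\tilde v_n^{p-1}(y)\,dy\le\theta\quad\text{for large }n .
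\]
Now use $\Phi(x-y)\Phi(y)\le C\Phi(x)\big(\Phi(x-y)+\Phi(y)\big)$. The finite number $T_n=\sup\tilde v_n/\Phi$ then satisfies $T_n\le C_\rho+C\theta T_n$. Taking $\theta$ small, we get $\tilde v_n\le C(1+|x|)^{2s-N}$.

Put $w_n(x)=R_n^{N-2s}v_n(R_nx)$ and $g_n(x)=R_n^Nf(v_n(R_nx))$ in $\Om$. Then $w_n=\int_\Om G(\cdot,y)g_n(y)\,dy$, and
\begin{equation}\label{gn}
0\le g_n(y)\le CR_n^N(1+R_n|y-x_n|)^{-\alpha},\qquad\alpha=(N-2s)p>N+2s .
\end{equation}
By dominated convergence, $\int g_n\to\gamma:=\int f(U)$. Since $y$ in \eqref{poho} is arbitrary,
\begin{equation}\label{bal}
\int_{\pa\Om}(w_n/d^s)^2\,\nu\,dS=0 .
\end{equation}

\smallskip
{\bf Step 2}: \emph{$x_0\in\Om$.}
For $\xi\in\pa\Om$, let $P(\xi,y)=\lim_{x\to\xi}G(x,y)/d(x)^s$. By \cite{CS}, or by the explicit formula when $N=1$,
\[
P(\xi,y)\asymp\frac{d(y)^s}{|\xi-y|^N},\qquad\frac{G(x,y)}{d(x)^s}\le C|x-y|^{s-N}.
\]
Let $d_n=d(x_n)$, so that $R_nd_n\to\infty$. We claim that
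\[
(w_n/d^s)(\xi)\asymp d_n^s|\xi-x_n|^{-N}.
\]
The lower bound comes from the ball $|y-x_n|\le1/R_n$. For the upper bound we use \eqref{gn}. On the set $|y-x_n|\le|\xi-x_n|/2$ we estimate $d(y)\le d_n(1+R_n|y-x_n|)$. The rest of $\Om$ contributes at most $CR_n^{N-\alpha}|\xi-x_n|^{s-\alpha}\le Cd_n^s|\xi-x_n|^{-N}$. This proves the claim.

If $d_n\to0$, the measures $(w_n/d^s)^2dS$, normalized to have mass one, converge to the Dirac mass at $x_0$. This contradicts \eqref{bal}.

\smallskip
{\bf Step 3}: By \eqref{gn}, $g_n$ converges weakly to $\gamma$ times the Dirac mass at $x_0$, and $g_n\to0$ uniformly away from $x_0$. Hence $w_n/d^s\to\gamma G(\cdot,x_0)/d^s$ in $C_{loc}(\overline\Om\setminus\{x_0\})$. By \eqref{bal},
\[
\int_{\pa\Om}P(\xi,x_0)^2\,\nu\,dS=0 .
\]
It remains to relate this integral to $\mathcal R$. Let $g\in C_c^\infty(\Om)$ and $w=\int G(\cdot,y)g(y)\,dy$. By \cite[Theorem 1.9]{RS2}, $\int_{\pa\Om}(w/d^s)^2\nu\,dS$ is a fixed nonzero multiple of
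\[
\int g\,\na w\,dx=-\iint\na_xH(x,y)g(x)g(y)\,dx\,dy .
\]
The singular part of $G$ has dropped out by antisymmetry. Letting $g$ tend to the Dirac mass at $x_0$, we obtain $\na\mathcal R(x_0)=0$.
\end{proof}

\section{\bf Exact multiplicity and uniqueness}

Let $\Om$ satisfy (A1) and (A2). Let $X_e$ be the space of functions in $D^{s,2}(\Rn)$ which are even in each variable. Let $\Pi_R$ be the orthogonal projection of $X_e$ onto $X_e\cap X_0(\Om_R)$. Then $\Pi_R\to\mathrm{Id}$ strongly as $R\to\infty$.

The extended nonlinearity satisfies $|f'(\tau)|\le C|\tau|^{2^*-2}$. So $\cN(v)=A^{-1}f(v)$ is a $C^1$ map of $X_e$ into itself. Its derivative $\cN'(v)=A^{-1}f'(v)$ is compact and self-adjoint, and it depends continuously on $f'(v)\in L^{N/2s}$. All solutions of \eqref{PR} are even, by \cite{JW}. Hence they are exactly the nonzero fixed points of $\Pi_R\cN$.

\begin{proposition}\label{count}
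For large $R$, problem \eqref{PR} has exactly one small solution.
\end{proposition}

\begin{proof}
{\bf Step 1}: Let $v_n$ be small solutions with $R_n\to\infty$. By Proposition \ref{bound}(ii), Proposition \ref{split} applies. Each profile has a negative direction in $C_c^\infty$, so \eqref{far} shows that the points $y_n^j$ are bounded. Hence $k=1$. Since $v_n$ is even, along a subsequence
\begin{equation}\label{conv}
v_n\to U\quad\text{in }L^\beta(\Rn)\quad\text{for }2^*<\beta\le\infty,
\end{equation}
where $U$ is a radial solution of \eqref{lim}. It follows that $f'(v_n)\to f'(U)$ in $L^{N/2s}$. Therefore $\Pi_{R_n}\cN'(v_n)\Pi_{R_n}\to\cN'(U)$ in operator norm.

By Proposition \ref{nondeg}, $1$ is not an eigenvalue of $\cN'(U)$ on $X_e$. Exactly one eigenvalue, counted with multiplicity, exceeds $1$. The same holds for the approximating operators when $n$ is large. So for large $R$ every small solution is a nondegenerate fixed point of $\Pi_R\cN$, of Leray--Schauder index $-1$.

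\smallskip
{\bf Step 2}: On $X_e\cap X_0(\Om_R)$ the map $\Pi_R\cN$ is compact and has bounded range. So $\mathrm{Id}-\Pi_R\cN$ has degree $1$ on large balls.

The fixed point $0$ has index $1$, since $\cN'(0)=0$. The fixed point $\bar v_R$ is isolated, because all the others lie in the closed set $\{v\le1-\delta\}$. It minimizes $E$, so its index is $1$ by \cite{Am}. The fixed points are thus isolated and finite in number. If $n_R$ is the number of small solutions, then $1=1+1-n_R$. Hence $n_R=1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T1}]
Take $\Om=B_1$, and let $v_R$ be the unique small solution. Existence for \eqref{lim} follows from \eqref{conv}. In view of Lemma \ref{A1} and Proposition \ref{nondeg}, only uniqueness remains.

Let $U$ be any radial solution of \eqref{lim}. The operator $\mathrm{Id}-\cN'(U)$ is invertible on $X_e$. Consider the map
\[
v\mapsto v-\big(\mathrm{Id}-\cN'(U)\big)^{-1}\big(v-\Pi_R\cN(v)\big).
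\]
Its derivative is $(\mathrm{Id}-\cN'(U))^{-1}(\Pi_R\cN'(v)-\cN'(U))$. For large $R$ this has norm at most $1/2$ in a fixed ball around $U$. Moreover $U-\Pi_R\cN(U)=U-\Pi_RU\to0$. By the contraction principle, \eqref{PR} has solutions which converge to $U$ in $X_e$.

The functional $E$ is bounded along these solutions, so they differ from $\bar v_R$ for large $R$. Hence they equal $v_R$, and $U=\lim_{R\to\infty}v_R$. This limit does not depend on the choice of $U$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T2}]
The minimizer $\bar v_R$ is stable, and every other solution is small. So (i) and (ii) follow from Propositions \ref{large} and \ref{bound}(i). By (ii), Proposition \ref{split} applies to the sequence in (iii), and all its profiles equal $U$ by Theorem \ref{T1}. Part (iv) is Proposition \ref{place}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T3}]
By Propositions \ref{large} and \ref{count}, there are exactly two solutions for large $R$. The small one is unstable by Proposition \ref{bound}(i). It converges uniformly to $U$ by \eqref{conv} and Theorem \ref{T1}.
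\end{proof}

\appendix
\section{}

Related statements appear in \cite{BM}. We include a proof because we need two-sided bounds on $U'$.

\begin{lemma}\label{A1}
Every solution of \eqref{lim} is smooth and satisfies $0<U<1$. After a translation it is radial and \eqref{phi} holds. In particular $U\asymp(1+r)^{2s-N}$, and $rU'$ and $\pa_iU$ belong to $D^{s,2}(\Rn)$.
\end{lemma}

\begin{proof}
{\bf Step 1}: Testing with $(U-1)_+$ gives $U\le1$. The function $f$ is Lipschitz on $[0,1]$ and smooth on $(0,1]$. By Schauder estimates and the strong maximum principle, $U$ is smooth, $0<U<1$, $\na U$ is bounded, and $U\to0$ at infinity.

\smallskip
{\bf Step 2}: We use moving planes. The function $W=pU^{p-1}$ belongs to $L^{N/2s}$. For a half-space $T$, let $U_T$ be the reflection of $U$ in $\pa T$, and let $w=(U-U_T)_+\one_T$. Since $U-U_T$ is antisymmetric and $J$ is radially decreasing,
\[
[w]^2\le\int w\,A(U-U_T)\le\int Ww^2\le C\|W\|_{L^{N/2s}(\{w>0\})}[w]^2 .
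\]
So $w=0$ whenever the last norm of $W$ is small, and in particular when $T$ is far from the origin.

Suppose that $U\le U_T$ in $T$. Evaluating the equation at a contact point shows that either $U\equiv U_T$ or $U<U_T$ in $T$. In the second case the above norm is small for all nearby parallel half-spaces, and the plane can be moved further. Since $U\to0$, the process stops at a plane of symmetry. This holds in every direction. Hence, after a translation, $U$ is radial and nonincreasing.

\smallskip
{\bf Step 3}: We have $\pa_iU=-x_i\varphi$. Differentiating the equation and using Bochner's relation, we get $A_{N+2}\varphi=V\varphi$. Since $\varphi\ge0$, the strong maximum principle gives $\varphi>0$. Also $\varphi\le C(1+r)^{-1}$.

As $U\in L^{2^*}$ is decreasing, $U\le Cr^{-(N-2s)/2}$. Because $p>2^*-1$, this gives $|V|\le C(1+r)^{-2s-\theta}$ for some $\theta>0$. A bounded $s$-harmonic function on the whole space is constant, so $\varphi=A_{N+2}^{-1}(V\varphi)$. Each use of this formula improves the decay rate of $\varphi$ by a fixed amount, until we reach $\varphi\le C(1+r)^{2s-N-2}$.

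For large $r$ we have $V>0$, so $\varphi$ is $s$-superharmonic outside a ball. Comparison with the Riesz potential of a bump function gives the matching lower bound. The bounds on $U$ follow by integration. Finally, $rU'$ and $\pa_iU$ tend to zero at infinity and their fractional Laplacians lie in $L^{2N/(N+2s)}$. Hence they belong to $D^{s,2}(\Rn)$.
\end{proof}

\end{document}
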